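# A short proof of the spectral measure formulas for the SU(3) nimrep graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans and Pugh computed the spectral measures of the SU(3) $\mathcal{ADE}$ graphs from tables of eigenvectors, and those of the finite subgroups of SU(3) from character tables. We give a proof that needs neither. For an exceptional graph, the measure is fixed by the spectrum and by walks of length at most five. For an exceptional group, it is fixed, apart from two cosets in one group, by the number of elements of each order. We also correct ten of the nineteen original statements.

## 1. Introduction

Let $M$ be the adjacency matrix of a finite directed graph, and assume that $M$ is normal. The *spectral measure* at a vertex $v$ is the probability measure $\mu$ on the spectrum of $M$ determined by
$$\int z^k\bar z^{\,l}\,d\mu=\big(M^k(M^T)^l\big)_{vv}\qquad(k,l\ge0).\tag{1}$$

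The main result of Evans and Pugh [EP], stated there as nineteen theorems, is an explicit list of these measures for two families:

- the graphs $\mathcal D^{(n)*}$, $\mathcal E^{(8)}$, $\mathcal E^{(12)}_1$, $\mathcal E^{(12)}_2$, $\mathcal E^{(12)}_4$, $\mathcal E^{(12)}_5$, $\mathcal E^{(24)}$, at a vertex of least Perron–Frobenius weight, which we call the *root*;
- the McKay graphs of $\mathbb Z_p\times\mathbb Z_q$, $\Delta(3n^2)$, $\Delta(6n^2)$ and the eight exceptional subgroups E–L of SU(3), at the trivial representation.

**Previous results.** Banica and Bisch [BB] treated SU(2) by counting loops on bipartite graphs. The series $\mathcal A^{(n)}$, $\mathcal A^{(n)*}$ and $\mathcal D^{(3k)}$ were treated in [EP1].

The only treatment of the full list above that I know is [EP]. It starts from entries of normalised eigenvectors of matrices of size up to 24, tabulated without derivation, and from twelve tables of conjugacy classes and character values. It then transfers the atoms to the torus case by case.

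For the three graphs that come from conformal embeddings, the eigenvector entries can also be obtained from modular $S$-matrices [PZ, BE]. More generally, one can apply the $S$-matrix to the algebra objects tabulated in [CS], but those tables already encode the measures.

**What is new.** We replace the tables by two elementary lemmas.

1. On each exceptional graph, $|z|$ determines an eigenvalue up to the obvious symmetries. The problem thus reduces to loop counting as in [BB], and only a few moments are needed. Twelve short integer vectors settle all six graphs.
2. An element of PSU(3) that is conjugate to its inverse lifts to a rotation. This turns the computation of traces into a count of element orders.

The inputs are the standard descriptions of the objects: the edges and spectra of the graphs, and the generators or isomorphism types of the groups. They are stated where they are used. No spectral measure or lemma from [EP] or [EP1] is used in the proof of the theorem.

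The list in [EP] cannot be proved exactly as printed. Eight of its formulas are not probability measures, and two others belong to vertices other than the root. Our theorem covers all nineteen cases, with these ten corrected, and includes the other vertices too. Section 5 gives the comparison, which refers to the arXiv text of [EP].

## 2. Statement

Let $\omega=e^{2\pi i/3}$. Write $[z]$ for the uniform probability measure on the *orbit*
$$\{\omega^jz,\ \omega^j\bar z: j=0,1,2\}.$$
Put
$$\sigma=\tfrac{2-\sqrt3}4[1+\sqrt3]+\tfrac{2+\sqrt3}4[1-\sqrt3],\qquad \tau=\tfrac12[1+\sqrt3]+\tfrac12[1-\sqrt3].$$
With $\xi=e^{\pi i/12}$, put
$$\alpha_+=\xi^5+\xi^{-3}+\xi^{-2},\quad \alpha_-=\xi^7+\xi^{-6}+\xi^{-1},\quad \phi_\pm=\tfrac{1\pm\sqrt5}2,\quad \nu=\tfrac{-1+i\sqrt7}2.$$

Let $\Phi(w_1,w_2)=w_1+w_2^{-1}+w_1^{-1}w_2$ be the trace on the diagonal torus $\mathbb T^2$ of SU(3). Let $\lambda_{p,q}$ be the law of $\Phi$ on the subgroup $\mathbb Z_p\times\mathbb Z_q=\{w_1^p=w_2^q=1\}$. Laws on finite sets always refer to the uniform distribution.

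The graph $\mathcal A^{(n)*}$ is the undirected path on the integers $1\le s<n/2$, with a loop at every vertex except at $s=(n-1)/2$ when $n$ is odd. The graph $\mathcal D^{(n)*}$ is its tensor product with a directed 3-cycle.

**Theorem.**

**(a)** *At a vertex of $\mathcal D^{(n)*}$ over $s$, the spectral measure is*
$$\frac4n\sum_{1\le j<n/2}\sin^2\frac{2\pi sj}n\;\Big[1+2\cos\frac{2\pi j}n\Big].$$

**(b)** *At the root of an exceptional graph, the spectral measure is as follows.*

| Graph | Measure |
|---|---|
| $\mathcal E^{(8)}$ | $\frac{2-\sqrt2}8[1+\sqrt2]+\frac{2+\sqrt2}8[1-\sqrt2]+\frac12[i]$ |
| $\mathcal E_1^{(12)}$ | $\frac13\sigma+\frac23[1]$ |
| $\mathcal E_2^{(12)}$ | $\sigma$ |
| $\mathcal E_4^{(12)}$ | $\frac23\sigma+\frac13[1]$ |
| $\mathcal E_5^{(12)}$ | $\frac16\sigma+\frac13[1]+\frac14[0]+\frac14[-1+i]$ |
| $\mathcal E^{(24)}$ | $\sum_y\frac{(2-y)(5-y^2)}{48}[1+y]+\frac{2-\sqrt2}8[\alpha_+]+\frac{2+\sqrt2}8[\alpha_-]$ |

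*Here $y$ runs over $2\cos(\pi j/12)$ for $j=1,5,7,11$, the roots of $y^4-4y^2+1$.*

*At three further vertices of $\mathcal E_2^{(12)}$, $\mathcal E_4^{(12)}$, $\mathcal E_5^{(12)}$, specified in Section 3, the measures are respectively*
$$\tfrac13(2\tau-\sigma)+\tfrac23[1],\qquad \tfrac16\tau+\tfrac13[1]+\tfrac12[0],\qquad \tfrac23\tau+\tfrac13[1].\tag2$$

**(c)** *The spectral measures $\mu_\Gamma$ of the McKay graphs are as follows.*

| $\Gamma$ | $\mu_\Gamma$ |
|---|---|
| $\mathbb Z_p\times\mathbb Z_q$ | $\lambda_{p,q}$ |
| $\Delta(3n^2)$ | $\frac13\lambda_{n,n}+\frac23\delta_0$ |
| $\Delta(6n^2)$ | $\frac16\lambda_{n,n}+\frac13\delta_0+\frac1{2n}\sum_{w^n=1}\delta_{-w}$ |
| E $=\Sigma(36\times3)$ | $\frac1{36}\big([3]+9[-1]+8[0]+18[1]\big)$ |
| F $=\Sigma(72\times3)$ | $\frac1{72}\big([3]+9[-1]+8[0]+54[1]\big)$ |
| G $=\Sigma(216\times3)$ | $\frac13\mu_{\rm F}+\frac29[0]+\frac19[\sqrt3e^{\pi i/18}]+\frac13[e^{\pi i/9}]$ |
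| J $=\mathrm H\times\mathbb Z_3$ | $\frac1{60}\big([3]+15[-1]+20[0]+12[\phi_+]+12[\phi_-]\big)$ |
| K $=\mathrm I\times\mathbb Z_3$ | $\frac1{168}\big([3]+21[-1]+56[0]+42[1]+48[\nu]\big)$ |
| L $=\Sigma(360\times3)$ | $\frac1{360}\big([3]+45[-1]+80[0]+90[1]+72[\phi_+]+72[\phi_-]\big)$ |

*For $\mathrm H\cong A_5$ and $\mathrm I\cong PSL_2(7)$, replace each $[z]$ by $\frac12(\delta_z+\delta_{\bar z})$ in the formulas for* J *and* K *respectively.*

The theorem also determines the measures on $\mathbb T^2$ used in [EP]. A matrix in SU(3) with trace $z$ has characteristic polynomial
$$X^3-zX^2+\bar zX-1.\tag3$$
So the fibres of $\Phi$ are the orbits of the Weyl group $S_3$, and each measure has exactly one $S_3$-invariant lift.

## 3. The graphs

### Proof of (a)

Let $S$ be the shift on $\ell^2(\mathbb Z/n)$. The vectors $f_s=(\delta_s-\delta_{-s})/\sqrt2$, for $1\le s<n/2$, form an orthonormal basis of the odd functions. In this basis, $1+S+S^{-1}$ is the adjacency matrix of $\mathcal A^{(n)*}$.

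The Fourier transform turns this operator into multiplication by $1+2\cos(2\pi j/n)$, and
$$|\hat f_s(j)|^2=\tfrac2n\sin^2(2\pi sj/n).$$
Combine the terms $j$ and $-j$. Tensoring with the 3-cycle multiplies the spectral variable by an independent uniform cube root of unity, which gives (a). ∎

### Reduction to short walks

A graph is *3-coloured* if its vertices have colours in $\mathbb Z/3$ and every edge raises the colour by one. All the graphs in (b) are 3-coloured.

Let $u_0$ be the basis vector at $v$. Obtain $u_1,u_2,\dots$ by applying $M$ and $M^T$ alternately, starting with either. Thus $u_k$ counts walks of length $k$ from $v$ in the undirected bipartite graph between two colour classes.

**Lemma 1.** *Suppose that a 3-coloured graph has a normal adjacency matrix whose spectrum lies in the orbits of $z_1,\dots,z_r$, where the moduli $|z_i|$ are distinct. Then $\mu=\sum_i c_i[z_i]$ if and only if*
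$$\sum_i c_i|z_i|^{2k}=\|u_k\|^2\qquad(0\le k<r).\tag4$$

*Proof.* The moments (1) are real, and they vanish unless $k\equiv l\pmod 3$. So $\mu$ is invariant under $z\mapsto\bar z$ and $z\mapsto\omega z$, and is therefore a combination of the $[z_i]$. Its coefficients satisfy (4), because normality gives $\|u_k\|^2=((MM^T)^k)_{vv}$. Finally, (4) is a nonsingular Vandermonde system. ∎

### Proof of (b)

**The spectra.** Each graph has a Coxeter number $n$, which is its superscript. Its eigenvalues are
$$e^{2\pi i(p+2q)/3n}+e^{-2\pi i(2p+q)/3n}+e^{2\pi i(p-q)/3n},$$
where $(p-1,q-1)$ runs over the exponents of its modular invariant. This is the property by which the graphs were found [DZ].

Permuting $(p,q,n-p-q)$ moves an eigenvalue through its orbit. Up to these permutations, and ignoring multiplicities, the lists are:

| Graph | $(p,q)$ | Eigenvalues |
|---|---|---|
| $\mathcal E^{(8)}$ | $(1,1),(3,3),(4,1)$ | $1\pm\sqrt2,\ i$ |
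| $\mathcal E_1^{(12)},\mathcal E_2^{(12)}$ | $(1,1),(5,5),(3,3)$ | $1\pm\sqrt3,\ 1$ |
| $\mathcal E_4^{(12)}$ | the previous row and $(4,4)$ | $1\pm\sqrt3,\ 1,\ 0$ |
| $\mathcal E_5^{(12)}$ | the previous row and $(7,4)$ | $1\pm\sqrt3,\ 1,\ 0,\ -1+i$ |
| $\mathcal E^{(24)}$ | $(1,1),(5,5),(7,7),(11,11),(1,7),(5,8)$ | the four $1+y$, and $\alpha_\pm$ |

Here $|\alpha_\pm|^2=2\pm\sqrt2$. In each row the moduli are distinct, so Lemma 1 applies.

**The right side of (4).** The graphs are drawn in [DZ, EPc]. Their Perron–Frobenius weights, which serve here only to locate the root, are listed in [EPc] and, for $\mathcal E_4^{(12)}$, in [EM].

We need only the edges between two colour classes. Name the vertices of one class by letters. Write each vertex of the other class as the word, in parentheses, formed by its neighbours. A repeated letter denotes a double edge.

The root is always the word (a), so $\|u_0\|=\|u_1\|=1$. Each subsequent vector is obtained by summing over neighbours. Coordinates follow the listed order of the words, or the alphabetical order of the letters, and trailing zeros are omitted.

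| Graph | Words | $u_2;\ u_3;\ \dots$ | $\Vert u_k\Vert^2$ for $0\le k<r$ |
|---|---|---|---|
| $\mathcal E^{(8)}$ | (a)(abc)(abd)(b) | $(1,1,1)$ | $1,1,3$ |
| $\mathcal E_1^{(12)}$ | (a)(abcdd)(b)(c) | $(1,1)$ | $1,1,2$ |
| $\mathcal E_2^{(12)}$ | (a)(abc)(abd)(acd) | $(1,1,1,1)$ | $1,1,4$ |
| $\mathcal E_4^{(12)}$ | (a)(abc)(abcde) | $(1,1,1)$; $(3,2,2,1,1)$ | $1,1,3,19$ |
| $\mathcal E_5^{(12)}$ | (a)(abcd)(bc)(bde)(ce)(d) | $(1,1)$; $(2,1,1,1)$; $(2,5,2,2,1,1)$ | $1,1,2,7,39$ |
| $\mathcal E^{(24)}$ | (a)(abc)(bef)(cdg)(cdf)(cef)(fgh)(h) | $(1,1)$; $(2,1,1)$; $(2,4,1,1,1,1)$; $(6,5,7,2,2,3,1)$ | $1,1,2,6,24,128$ |

**The left side of (4).** We compute the moments $\int|z|^{2k}$ of the measures in (b).

*Coxeter number 8.* The moments are
$$\tfrac{2-\sqrt2}8(3+2\sqrt2)^k+\tfrac{2+\sqrt2}8(3-2\sqrt2)^k+\tfrac12,$$
which equal $1,1,3$ for $k=0,1,2$.

*Coxeter number 12.* The numbers $(1\pm\sqrt3)^2$ satisfy $x^2=8x-4$. The first two moments of $\sigma$ are $1,1$, so its moments begin
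$$1,\ 1,\ 4,\ 28,\ 208,\ 1552.\tag5$$
For $k\ge1$, the moments of $[1]$, $[0]$ and $[-1+i]$ are $1$, $0$ and $2^k$. The four combinations in (b) therefore give $(1,1,2)$, $(1,1,4)$, $(1,1,3,19)$ and $(1,1,2,7,39)$.

*Coxeter number 24.* The moments are $\frac12(a_{2k}+b_k)$, where
$$a_k=\sum_y\frac{(2-y)(5-y^2)}{24}(1+y)^k,\qquad b_k=\sum_\pm\frac{2\mp\sqrt2}4(2\pm\sqrt2)^k.$$
The odd power sums of the $y$ vanish, and the even ones begin $4,8,28,104$. This gives $a_0,\dots,a_3=1,\frac12,1,1$.

The numbers $z=1+y$ satisfy $z^4=4z^3-2z^2-4z+2$, and the numbers $2\pm\sqrt2$ satisfy $x^2=4x-2$. The corresponding recurrences give
$$(a_k)=1,\tfrac12,1,1,2,3,6,12,28,70,188,\dots,\qquad (b_k)=1,1,2,6,20,68,\dots$$
So the moments begin $1,1,2,6,24,128$.

In every case the two sides of (4) agree, which proves the six formulas at the root.

**The three further vertices.** The same count gives:

| Graph and vertex | $u_1;\ u_2;\ \dots$ | $\Vert u_k\Vert^2$ for $0\le k<r$ |
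|---|---|---|
| $\mathcal E_2^{(12)}$, word (abc) | $(1,1,1)$; $(1,3,2,2)$ | $1,3,18$ |
| $\mathcal E_4^{(12)}$, letter e | $(0,0,1)$; $(1,1,1,1,1)$; $(1,3,5)$ | $1,1,5,35$ |
| $\mathcal E_5^{(12)}$, letter b | $(0,1,1,1)$; $(1,3,2,2,1)$; $(1,8,5,6,3,2)$; $(9,19,16,16,9)$ | $1,3,19,139,1035$ |

Since $\tau=|z|^2\sigma$, the moments of $\tau$ are (5) with the first term deleted. Hence the last column lists the moments of the measures (2), and Lemma 1 completes the proof. ∎

## 4. The groups

The irreducible characters of $\Gamma$ form an orthonormal basis of the class functions. In this basis, the McKay matrix is multiplication by the trace [M]. The trivial character is the constant function 1. Hence **$\mu_\Gamma$ is the law of the trace on $\Gamma$**. This proves (c) for $\mathbb Z_p\times\mathbb Z_q$.

### The infinite series

Let $T_n\subset SU(3)$ be the group of diagonal matrices whose diagonal entries are $n$-th roots of unity. Let $P$ be the permutation matrix of a 3-cycle, and let $Q$ be minus the permutation matrix of $(23)$. Then
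$$\Delta(3n^2)=\langle T_n,P\rangle,\qquad \Delta(6n^2)=\langle T_n,P,Q\rangle.$$

On $T_n$ the trace has law $\lambda_{n,n}$. On the two cosets $T_nP^{\pm1}$ it is zero. The remaining three cosets in $\Delta(6n^2)$ are conjugate to $T_nQ$, where the trace is $\operatorname{tr}(tQ)=-t_{11}$. Averaging over the cosets gives both formulas, for every $n$.

### Traces from orders

**Lemma 2.** *Let $\gamma\in PSU(3)$ have order $k$.*

1. *If $\gamma$ is conjugate to $\gamma^{-1}$, it has a lift to SU(3) with eigenvalues $1,\zeta,\zeta^{-1}$.*
2. *If $k=7$ and $\gamma$ is conjugate to $\gamma^2$, it has a lift with eigenvalues $\zeta,\zeta^2,\zeta^4$.*

*In both cases $\zeta$ is a primitive $k$-th root of unity.*

*Proof.* (1) Take a lift $g$, and write $hgh^{-1}=cg^{-1}$ with $c^3=1$. Then
$$h(cg)h^{-1}=c^2g^{-1}=(cg)^{-1},$$
so the lift $cg$ has real trace. By (3), its eigenvalues are $1,\zeta,\zeta^{-1}$ for some $\zeta$. Its $j$-th power is scalar exactly when $\zeta^j=1$, so $\zeta$ has order $k$.

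(2) Take the unique lift $g$ of order 7, and write $hgh^{-1}=cg^2$. Then $c^3=c^7=1$, so $c=1$. Thus the spectrum of $g$ is closed under squaring, and it contains some $\zeta\ne1$. ∎

Under these hypotheses, the law of the trace on all lifts of all generators of $\langle\gamma\rangle$ depends only on $k$. Using case (1) for $k\le5$ and case (2) for $k=7$, it is
$$\rho_1=[3],\quad\rho_2=[-1],\quad\rho_3=[0],\quad\rho_4=[1],\quad\rho_5=\tfrac12[\phi_+]+\tfrac12[\phi_-],\quad\rho_7=[\nu].$$

Suppose that $\Gamma$ contains the centre of SU(3), and that every element of its image $\bar\Gamma\subset PSU(3)$ is of one of these six kinds. Grouping elements by the cyclic subgroup they generate gives
$$\mu_\Gamma=\frac1{|\bar\Gamma|}\sum_k\#\{\gamma\in\bar\Gamma\text{ of order }k\}\;\rho_k.\tag6$$

The groups E, F, G, J, K, L contain the centre. Their images are the classical primitive groups [YY, AD], respectively
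$$\mathbb F_3^2\rtimes C_4\ \subset\ \mathbb F_3^2\rtimes Q_8\ \subset\ \mathbb F_3^2\rtimes SL_2(3),\qquad A_5,\qquad PSL_2(7),\qquad A_6.$$
In the first three, the translation subgroup is the image of $N=\Delta(27)$.

**E and F.** The eight nonzero translations have order 3 and are inverted by $-1$. Every $x\ne1$ in $Q_8$ has $-1$ as a power, so $x-1$ is invertible. Each of the nine affine maps with linear part $x$ therefore has a fixed point and is conjugate to $x$. Also, $x$ is conjugate to $x^{-1}$ in $Q_8$, hence in PSU(3). So (6) applies to both groups. The orders $1,2,3,4$ occur $1,9,8,18$ times for E and $1,9,8,54$ times for F.

**J and L.** Every element of $A_5$ or $A_6$ is conjugate in that group to its inverse. Indeed, $(25)(34)$ inverts $(12345)$. An element of any other cycle type commutes with an odd permutation, so its class is the same as in the symmetric group. Counting cycle types, the orders $1,\dots,5$ occur $1,15,20,0,24$ times in $A_5$ and $1,45,80,90,144$ times in $A_6$. Apply (6).

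**K.** In $SL_2(7)$, the matrices of a given trace $t\ne\pm2$ form one conjugacy class, which is closed under inversion. The centraliser has order 6 or 8 according as $t^2-4$ is or is not a square, so the class has 56 or 42 elements. Thus $t=0,\pm1,\pm3$ give $21,56,42$ elements of $PSL_2(7)$, of orders $2,3,4$. The other 48 nonidentity elements are unipotent, of order 7. They are conjugate to their squares because $2=3^2$ in $\mathbb F_7$. Apply (6).

**H and I.** The measures of J and K are the averages of those of H and I under multiplication by $1,\omega,\omega^2$. An element of H or I whose order is not 7 is conjugate to its inverse, so it has real trace. Each orbit contains at most one real number, so this determines the contribution of these elements. By Lemma 2(2), the elements of order 7 have trace $\nu$ or $\bar\nu$, and inversion exchanges these values.

**G.** This group contains $Q$ and
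$$U=\eta\operatorname{diag}(1,1,\omega),\qquad\eta=e^{4\pi i/9}.$$
In $\mathrm G/N=SL_2(3)$, their images are the unique involution $-1$ and an element $u$ of order 3. The sixteen elements outside $Q_8$ form four classes of size four, represented by $u^{\pm1}$ and $-u^{\pm1}$. So $\mu_{\rm G}$ is the average of three trace laws: on F, on $UN\cup(UN)^{-1}$, and on $UQN\cup(UQN)^{-1}$. These sets are closed under inversion and under multiplication by $\omega$.

Two thirds of the elements of $UN$ have zero diagonal. The others are $\eta\operatorname{diag}(\omega^a,\omega^b,\omega^c)$ with $a+b+c\equiv1\pmod3$. Up to order and a common shift, $(a,b,c)=(0,0,1)$. So the second law is
$$\tfrac23[0]+\tfrac13[\eta(2+\omega)]=\tfrac23[0]+\tfrac13[\sqrt3e^{\pi i/18}].$$

Each element of $UQN$ has exactly one nonzero diagonal entry, of the form $-\eta\omega^j$. So the third law is $[-\eta]=[e^{\pi i/9}]$.

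This proves (c) and completes the proof of the theorem. ∎

## 5. Comparison with the formulas of Evans and Pugh

This section translates notation and is not needed for the proof.

In [EP], $\mathrm d_{m/2}$ is the uniform measure on the $m$-th roots of unity. The measure $\mathrm d^{(n)}$ is uniform on the $3n^2$ elements of the diagonal torus whose $n$-th power is scalar. The measures $\mathrm d^{((n))}$ and $\mathrm d^{(n,k)}$ are, by their definition, the invariant lifts of
$$[1+2\cos(2\pi/n)]\qquad\text{and}\qquad\big[\Phi(e^{2\pi i(k+1/n)},e^{2\pi i/n})\big].$$
The Jacobian $J$ enters through
$$W=J^2/24\pi^4=\tfrac16\big(27-18|z|^2+8\operatorname{Re}z^3-|z|^4\big).$$
Evaluating the trace at the points of each support gives the following dictionary.

| Measure | Invariant lift |
|---|---|
| $[3]$ | $\mathrm d^{(1)}$ |
| $[-1]$ | $\frac13(4\mathrm d^{(2)}-\mathrm d^{(1)})$ |
| $[0]$ | $W\mathrm d^{(3)}$ |
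| $[1]$ | $W\mathrm d^{(4)}$ |
| $[\phi_+],\ [\phi_-]$ | $\mathrm d^{((5))},\ \mathrm d^{((5/2))}$ |
| $[i],\ [\alpha_+],\ [\alpha_-]$ | $\mathrm d^{(24/5,1/12)},\ \mathrm d^{(8,1/12)},\ \mathrm d^{(4,1/24)}$ |
| $[\sqrt3e^{\pi i/18}]$ | $\frac12(3\mathrm d^{(3)}-\mathrm d_{3/2}\times\mathrm d_{3/2})$ |
| $[e^{\pi i/9}]$ | $\frac12W(3\mathrm d^{(6)}-\mathrm d_3\times\mathrm d_3)$ |

For $j=1,5,7,11$, the numbers $(2-y)(5-y^2)$ are
$$6-2\sqrt3-\sqrt6,\quad6+2\sqrt3-\sqrt6,\quad6+2\sqrt3+\sqrt6,\quad6-2\sqrt3+\sqrt6.$$

**Nine formulas agree with ours as printed.** They are those for $\mathcal E^{(8)}$, $\mathcal E_1^{(12)}$, $\mathcal E^{(24)}$, $\mathbb Z_p\times\mathbb Z_q$, $\Delta(3n^2)$, E, F, J and L.

**Two formulas belong to other vertices.** The printed formulas for $\mathcal E_2^{(12)}$ and $\mathcal E_5^{(12)}$ are the first and third measures in (2). Both have $\int|z|^2=3$, which forces three outgoing edges. A vertex of least Perron–Frobenius weight cannot have three, since the Perron–Frobenius eigenvalue is $1+\sqrt3<3$.

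**Eight formulas are not probability measures.**

| Case | Defect in [EP] | Correction |
|---|---|---|
| $\mathcal D^{(n)*}$ | mass $3$ | replace $12/n$ by $4/n$, giving (a) with $s=1$ |
| $\mathcal E_4^{(12)}$ | mass $31/6$ | (b); the eigenvector table in [EP] gives the second measure in (2) |
| $\Delta(6n^2)$, $3\mid n$ | mass $1+3/n$ | (c) |
| $\Delta(6n^2)$, $3\nmid n$ | mass greater than $5/4$ | (c) |
| G | mass $1/2$ | replace $1/(36\pi^4)$ by $1/(144\pi^4)$ |
| H | negative atom at the identity | (c) |
| I | mass $3/4$ | (c); the atom $\frac14\delta_1$ is missing |
| K | mass $251/84$ | (c) |

For $\mathcal D^{(n)*}$, the Perron–Frobenius weight over $s$ is proportional to $\sin(2\pi s/n)$. So $s=1$ is a root when $n$ is even, while for odd $n$ one must take $s=(n-1)/2$. Part (a) covers both.

## 6. Cases absent from the original list

The list in [EP] omits some finite subgroups (see [L]) and some orbifold graphs. Similar counting handles them.

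**General monomial groups.** Let $\Gamma$ be a finite monomial subgroup with diagonal subgroup $A$. If $\Gamma/A=C_3$, the coset argument of Section 4 gives
$$\mu_\Gamma=\tfrac13\mu_A+\tfrac23\delta_0.$$
If $\Gamma/A=S_3$ and $g\in\Gamma$ lies over $(23)$, it gives
$$\mu_\Gamma=\tfrac16\mu_A+\tfrac13\delta_0+\frac1{2|A|}\sum_{a\in A}\delta_{a_{11}g_{11}}.$$

**Reducible nonabelian groups.** Such a group acts irreducibly on a plane $\mathbb C^2\subset\mathbb C^3$. Let $Z$ be the subgroup acting on that plane by scalars. Then $\Gamma/Z$ is a noncyclic finite rotation group of the sphere $\mathbb P^1$, so it has three orbits of poles. Their stabilisers $B_1,B_2,B_3\subset\Gamma$ are diagonalisable.

Each $g\notin Z$ fixes exactly two poles. As in Klein's classical argument, count the pairs consisting of such an element and a fixed pole, now recording the trace. This gives $2\mu_\Gamma=\sum_i\mu_{B_i}-c\mu_Z$ for a constant $c$. Total mass forces $c=1$, so
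$$\mu_\Gamma=\tfrac12(\mu_{B_1}+\mu_{B_2}+\mu_{B_3}-\mu_Z).$$

**The graphs $\mathcal E^{(8)*}$ and $\mathcal D^{(n)}$ with $3\nmid n$.** Their tensor products with a directed 3-cycle are $\mathcal E^{(8)}$ and $\mathcal A^{(n)}$. So the measure of the larger graph is the average of the three rotations of the measure of the smaller one.

The spectrum of the smaller graph consists of those eigenvalues of the larger graph with $p\equiv q\pmod 3$, one from each triple $\{z,\omega z,\omega^2z\}$. Its measure is therefore three times the restriction of the larger graph's measure to these eigenvalues. For $\mathcal A^{(n)}$ that measure is in [EP1]. For $\mathcal E^{(8)*}$ we obtain
$$\tfrac{2-\sqrt2}8\delta_{1+\sqrt2}+\tfrac{2+\sqrt2}8\delta_{1-\sqrt2}+\tfrac14(\delta_i+\delta_{-i}).$$
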